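# Stability of return probabilities on a locally compact group by the Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve élémentaire du théorème de stabilité de Gretete. En faisant agir une marche à gauche et l'autre à droite, on remplace la trace de von Neumann et le théorème spectral par l'inégalité de Cauchy–Schwarz.

**Abstract.** We give an elementary proof of Gretete's stability theorem: on a unimodular, compactly generated, locally compact group, all nondegenerate bounded symmetric densities $F$ with finite second moment give the same decay of $F^{*(2n)}(e)$. Letting one walk act on the left and the other on the right, we replace the von Neumann trace and the spectral theorem by the Cauchy–Schwarz inequality.

## 1. Introduction

Let $G$ be a unimodular, compactly generated, locally compact group. Up to a constant factor and a linear change of time, the return probability of a nondegenerate symmetric walk on $G$ with bounded density and finite second moment does not depend on the walk. This theorem is due to Pittet and Saloff-Coste [7] for finitely generated groups and to Gretete [5, Théorème 2] in general.

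The difficult step is to turn an inequality between Dirichlet forms into one between return probabilities. In [5, 7], and in the later treatments [2, 3], this step rests on the von Neumann trace. Related monotonicity results in continuous time appear in [1, 4]. The route through Sobolev inequalities [8] needs no trace, but it assumes that the decay is regular. Here we carry out the step using only the Cauchy–Schwarz inequality and the binomial formula. The norms $\|F^{*(n+1-j)}*\sigma^{*j}\|_2$ are log-convex in $j$. So if replacing one factor $F$ by $\sigma$ does not decrease the norm, neither does any further replacement.

Several ingredients are borrowed. Lemma 1 is a form of Hölder's inequality, and its version for a single walk is classical ([10, Lemma 10.1], [5, Lemme 1]). The lazy walk used below already appears, as an operator, in the proof of [5, Théorème 1]. Proposition 1 is a variant of the usual path argument [5, 6, 9]. Our contribution is to apply log-convexity to two walks acting on opposite sides, which we have not seen done in this problem. No result of these works is assumed.

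## 2. Notation

Throughout, $G$ is as above, with identity $e$ and Haar measure $\mu$. Separability, which is assumed in [5], is not needed. Measures are Radon and functions are real. We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(G)$. A *density* is a function $F\ge0$ of integral $1$, identified with the measure $F\,d\mu$. If $U$ is a symmetric generating neighbourhood of $e$, put $|x|_U=\min\{n\ge 0: x\in U^n\}$.

For positive nonincreasing sequences, $f\preceq g$ means that there are $a>0$ and an integer $k\ge1$ with $f(kn)\le a\,g(n)$ for all $n\ge1$. After linear interpolation, this is the usual condition that $f(t)\le a\,g(bt)$ for some $a,b>0$ and all large $t$. We write $f\simeq g$ if $f\preceq g$ and $g\preceq f$.

For a symmetric probability measure $\nu$, set

$$L_\nu f(x)=(\nu*f)(x)=\int_G f(y^{-1}x)\,d\nu(y),\qquad R_\nu f(x)=(f*\nu)(x)=\int_G f(xy^{-1})\,d\nu(y).$$

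Since $G$ is unimodular, $\mu$ is invariant under inversion and under translations on both sides. Hence $L_\nu$ and $R_\nu$ are self-adjoint contractions of $L^2(G)$. They send densities to densities, and every $L_\alpha$ commutes with every $R_\beta$. The Dirichlet form of $\nu$ is

$$\varepsilon_\nu(f)=(f-R_\nu f\,|\,f).$$

### 2.1. The return probability as a norm

Let $F$ be a bounded symmetric density. Its convolution powers are again bounded symmetric densities, so they lie in $L^2(G)$, and they are continuous from the second power on. By symmetry,

$$F^{*(2n)}(e)=\|F^{*n}\|^2,\qquad \varepsilon_{F*F}(f)=\|f\|^2-\|f*F\|^2. \tag{1}$$

In particular, $F^{*(2n)}(e)$ is positive and nonincreasing in $n$.

## 3. A property of convolution norms

**Theorem 1.** *Let $F$ be a bounded symmetric density and $\nu$ a symmetric probability measure. Suppose that $\varepsilon_\nu\le C\varepsilon_{F*F}$ for some $C\ge1$. Then there is an integer $k\ge1$ such that*

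$$\|F^{*(km+1)}\|\le 2\,\|F*\nu^{*m}\|\qquad\text{for all }m\ge1.$$

The proof uses the following lemma twice.

**Lemma 1.** *Let $F$ be a bounded density, let $\alpha,\beta$ be symmetric probability measures, and let $n\ge1$. Put*

$$u_j=\|L_\alpha^{\,n-j}R_\beta^{\,j}F\|,\qquad 0\le j\le n.$$

*Then the ratios $u_{j+1}/u_j$ are nondecreasing in $j$.*

**Proof.** Each $u_j$ is the norm of a density, so it is positive. For $0<j<n$, let $h=L_\alpha^{\,n-j-1}R_\beta^{\,j-1}F$. The two operators are self-adjoint and commute, so

$$u_j^2=\|L_\alpha R_\beta h\|^2=(L_\alpha^2h\,|\,R_\beta^2h)\le\|L_\alpha^2h\|\,\|R_\beta^2h\|=u_{j-1}u_{j+1}.\qquad\square$$

**Proof of Theorem 1.**

*Step 1: slow down $\nu$.* Let $c=1/(2C)$ and $\sigma=(1-c)\delta_e+c\nu$. For $f\in L^2(G)$ we have $f*\sigma=f-c(f-R_\nu f)$. Expanding the square and using (1) gives

$$\|f*\sigma\|^2\ge\|f\|^2-2c\,\varepsilon_\nu(f)\ge\|f\|^2-\varepsilon_{F*F}(f)=\|f*F\|^2. \tag{2}$$

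*Step 2: replace the factors one at a time.* Apply Lemma 1 with $\alpha=F$ and $\beta=\sigma$, so that $u_j=\|F^{*(n+1-j)}*\sigma^{*j}\|$. Inequality (2) with $f=F^{*n}$ says that $u_1\ge u_0$. All the ratios are therefore at least $1$, and

$$\|F^{*(n+1)}\|=u_0\le u_n=\|F*\sigma^{*n}\|. \tag{3}$$

*Step 3: return to $\nu$.* Put $b_j=\|F*\nu^{*j}\|$ and $\theta=b_1/b_0\in(0,1]$. Lemma 1 with $\alpha=\delta_e$ and $\beta=\nu$, together with $\|R_\nu\|\le1$, gives $\theta b_j\le b_{j+1}\le b_j$ for all $j\ge 0$. Thus $b_j\le b_m$ if $j\ge m$, and $b_j\le\theta^{j-m}b_m$ if $j\le m$. In both cases $b_j\le(1+\theta^{j-m})b_m$. By the binomial formula,

$$\|F*\sigma^{*n}\|\le\sum_{j=0}^n\binom nj c^j(1-c)^{n-j}\,b_j\le\Bigl(1+\theta^{-m}(1-c+c\theta)^n\Bigr)b_m .$$

Choose $k\ge1$ with $(1-c+c\theta)^k\le\theta$. Any large $k$ works if $\theta<1$, and $k=1$ works if $\theta=1$. For $n=km$ the right-hand side is at most $2b_m$, and (3) finishes the proof. $\square$

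## 4. Invariance of return probabilities

### 4.1. Comparing the Dirichlet forms

**Proposition 1.** *Let $U$ be an open, symmetric, relatively compact, generating neighbourhood of $e$. Let $F$ be a bounded symmetric density that is positive on $U$, and let $\nu$ be a symmetric probability measure with $M=\int_G|x|_U^2\,d\nu(x)<\infty$. Then $\varepsilon_\nu\le C\varepsilon_{F*F}$ for some $C\ge1$.*

**Proof (compare [9, Proposition VII.3.2] and [5, Proposition 4]).** Put $H=F*F$. If $u\in\overline U$, the open set $U\cap uU$ is nonempty, and $F(z)F(z^{-1}u)>0$ for $z$ in this set. Hence $H>0$ on $\overline U$. The same argument applied to $H$ gives $H*H>0$ on $\overline U$. By continuity and compactness, $r=\min_{\overline U}H*H>0$.

Fix $f\in L^2(G)$ and let $D(x)=\|f(\cdot\,x)-f\|$. Right translations are isometries, so $D(xy)\le D(x)+D(y)$. Expanding the square shows that

$$\int_G D^2\,d\alpha=2\,\varepsilon_\alpha(f) \tag{4}$$

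for every symmetric probability measure $\alpha$.

For $u\in U$, integrate the inequality $D(u)^2\le2D(z)^2+2D(z^{-1}u)^2$ against $H(z)H(z^{-1}u)\,d\mu(z)$. This measure has mass $(H*H)(u)\ge r$, and $z\mapsto z^{-1}u$ preserves $\mu$. Therefore

$$r\,D(u)^2\le4\|H\|_\infty\int_G D^2H\,d\mu=8\|H\|_\infty\,\varepsilon_H(f).$$

Subadditivity gives $D(x)\le|x|_U\sup_UD$ for all $x\in G$. By (4),

$$\varepsilon_\nu(f)\le\frac M2\,\sup_UD^2\le\frac{4M\|H\|_\infty}{r}\,\varepsilon_H(f).\qquad\square$$

The stability theorem follows at once.

**Theorem 2 (Gretete).** *Let $G$ be a unimodular, compactly generated, locally compact group, and let $F_1,F_2$ be bounded symmetric densities on $G$. Suppose that for $i=1,2$ there is an open, symmetric, relatively compact, generating neighbourhood $U_i$ of $e$ such that*

$$\inf_{U_i}F_i>0\qquad\text{and}\qquad\int_G|x|_{U_i}^2F_i(x)\,d\mu(x)<\infty .$$

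*Then $F_1^{*(2n)}(e)\simeq F_2^{*(2n)}(e)$.*

**Proof.** The increasing open sets $U_1^p$ cover the compact set $\overline{U_2}$, so $U_2\subset U_1^p$ for some $p$. Then $|x|_{U_1}\le p|x|_{U_2}$, and $F_2$ has a finite second moment relative to $U_1$. Proposition 1 and Theorem 1 thus apply with $F=F_1$ and $\nu=F_2$. Since convolution by $F_1$ is a contraction, we get for all $n\ge1$

$$\|F_1^{*((k+1)n)}\|\le\|F_1^{*(kn+1)}\|\le2\,\|F_1*F_2^{*n}\|\le2\,\|F_2^{*n}\|.$$

By (1), this means that

$$F_1^{*(2(k+1)n)}(e)\le4\,F_2^{*(2n)}(e).$$

The hypotheses are symmetric in $F_1$ and $F_2$, so the reverse comparison holds too. $\square$

## 5. Return to a neighbourhood of the identity

As an application, we recover the probabilistic reading of Theorem 2. In [5, Proposition 1] it is derived from an estimate of [6], for amenable groups and without a moment condition. Under the hypotheses of Theorem 2, neither that estimate nor amenability is needed.

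**Proposition 2.** *Let $F$ and $U$ satisfy the hypotheses placed on $F_i$ and $U_i$ in Theorem 2. Let $(Z_n)$ be the walk started at $e$ with step density $F$, and let $V$ be a relatively compact Borel neighbourhood of $e$. There are $a>0$ and an integer $k\ge1$ such that, for all $n\ge1$,*

$$a\,F^{*(2kn)}(e)\le P(Z_{2n}\in V)\le\mu(V)\,F^{*(2n)}(e).$$

**Proof.** The Cauchy–Schwarz inequality gives $F^{*(2n)}(x)\le\|F^{*n}\|^2$ for all $x$, which proves the upper bound.

Choose a symmetric open neighbourhood $W$ of $e$ with $W^2\subset V$. Then $1_W*1_W\le\mu(W)1_V$, so by self-adjointness

$$\|1_W*F^{*n}\|^2=(F^{*(2n)}\,|\,1_W*1_W)\le\mu(W)\,P(Z_{2n}\in V).$$

Let $F_0=1_U/\mu(U)$, and cover $U$ by finitely many left translates of $W$, say $N$ of them. Proposition 1 and Theorem 1, applied to $F_0$ and $\nu=F$, give an integer $l\ge 1$ with

$$\|F_0^{*(ln+1)}\|\le2\,\|F_0*F^{*n}\|\le\frac{2N}{\mu(U)}\,\|1_W*F^{*n}\|.$$

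So $P(Z_{2n}\in V)$ is at least a positive constant times $F_0^{*(2(l+1)n)}(e)$. Theorem 2, applied to $F$ and $F_0$, gives the lower bound. $\square$

## 6. Conclusions and perspectives

The proof of Theorem 2 consists of Lemma 1, Theorem 1 and Proposition 1. It stays in discrete time, does not require the convolution operators to be positive, and leaves no exponential error term. It makes no distinction between discrete and nondiscrete groups, or between amenable and nonamenable ones.

The argument depends on having two commuting actions on the same space $L^2(G)$. It is not a proof of the abstract trace inequality [5, Théorème 1], nor of the invariance under quasi-isometry established in [7]. Can the latter be obtained by applying the argument of Lemma 1 to commuting actions of two different groups?
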